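\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{fact}{Fact}
\newtheorem{remark}{Remark}

\newcommand{\va}{\pmb{a}}
\newcommand{\y}{\pmb{y}}
\newcommand{\M}{\pmb{M}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\mA}{\mathcal{A}}
\newcommand{\mH}{\mathcal{H}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\wQ}{\widetilde{Q}}
\DeclareMathOperator{\Tr}{Tr}

\begin{document}

\title{Low-Rank Matrix Recovery via Quadratic Sampling\\ without Moment Assumptions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider the recovery of an $n\times n$ Hermitian matrix of rank $r$ from $m$ quadratic samples whose sampling vectors have independent entries. Huang and Li showed that two convex programs succeed with $m=\mathcal{O}(rn)$ when the entries have $4+\delta$ moments.

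We determine the sample complexity when even the variance may be infinite. Under only nondegeneracy and centering conditions, and with no moment assumption at all, semidefinite-constrained empirical risk minimization recovers every positive semidefinite matrix of rank $r$, robustly, from $\mathcal{O}(\min\{rn\log(2r),n^2\})$ samples. In particular, PhaseLift needs only $\mathcal{O}(n)$ samples however heavy the tails are. For nuclear norm minimization with $p$ moments, $0<p\le2$, we obtain uniform, stable, and robust recovery from $\mathcal{O}(\min\{rn^{4/p-1},n^2\})$ samples. Both bounds are optimal up to constants for all $1\le r\le n$.
\end{abstract}

\section{Introduction}

Let $\mH_n$ be the space of $n\times n$ complex Hermitian matrices. In quadratic sampling, an approximately low-rank matrix $\M_0\in\mH_n$ is observed through
\begin{equation}\label{eq:sample}
\y=\mA(\M_0)+\pmb{\omega},\qquad \mA(\M)=\{\va_k^*\M\va_k\}_{k=1}^m,
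\end{equation}
where $\va_k\in\C^n$ and $\pmb{\omega}$ is noise. The rank-one case is the lifted form of phase retrieval~\cite{CSV}. The two standard decoders are nuclear norm minimization,
\begin{equation}\label{nuclear}
\min_{\M\in\mH_n}\|\M\|_*\quad\text{subject to}\quad\|\mA(\M)-\y\|_{\ell_q}\le\eta,
\end{equation}
and, for $\M_0\succeq0$, semidefinite-constrained empirical risk minimization,
\begin{equation}\label{PSD}
\min_{\M\in\mH_n}\|\mA(\M)-\y\|_{\ell_q}\quad\text{subject to}\quad\M\succeq0.
\end{equation}

For Gaussian and sub-Gaussian sampling vectors these programs are well understood~\cite{CL,CCG,KRT,KKRT,KS}. The closest work to ours is that of Huang and Li~\cite{HL}. They proved that both programs succeed with $m=\mathcal{O}(rn)$ when the $\va_k$ have independent, centered, nondegenerate entries with $4+\delta$ moments. In a related direction, Abdalla, de Dios Pont, Ramos and Taylor~\cite{ADRT} characterized stable phase retrieval in $L^2$ for spans of independent real random variables. Their theorem concerns the population rather than a finite sample. All of these results require at least a finite variance, so they exclude, for example, every non-Gaussian stable law. We therefore ask:
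\begin{itemize}
\item[] \textbf{\textit{How many quadratic samples do the two programs need when the tails of the entries are arbitrarily heavy?}}
\end{itemize}

We answer this question up to constants, and the answers for the two programs are very different. With no moment assumption, the worst-case sample complexity of~\eqref{PSD} has order $\min\{rn\log(2r),n^2\}$. With $p\le2$ moments, that of~\eqref{nuclear} has order $\min\{rn^{4/p-1},n^2\}$.

The main work is the upper bound for~\eqref{PSD}. Since there is no covariance matrix to estimate, we attach to each error matrix its own substitute for the covariance, found as a fixed point. This is in the spirit of Tyler's scatter matrix~\cite{Tyler} and of the use of matrix scaling by Kwan and Wigderson~\cite{KW} to count nonnegative eigenvalues. We then prove an anticoncentration inequality for quadratic forms at the resulting scale, and transfer it to the sample by an encoding argument. That argument uses the log-determinant updates known from metric learning~\cite{DKJSD}. The principle of letting one potential pay for all accuracy levels appears in the work of Burstein, Iosevich and Krause~\cite{BIK1,BIK2} on bounded orthogonal systems. For~\eqref{nuclear} we combine the VC form of the small ball method~\cite{LM} with Gaussian rank reduction~\cite{Barvinok}. The logarithm in the lower bound for~\eqref{PSD} comes from coloring a random graph. A logarithm of the same origin occurs in the Kwan--Wigderson conjecture on the inertia of random graphs, recently proved by Chen and Zhang~\cite{CZ}.

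We write $\|\cdot\|_*$ and $\|\cdot\|_F$ for the nuclear and Frobenius norms, $\M^r$ for a best rank-$r$ approximation of $\M$, and $\M^{r,c}=\M-\M^r$. The subscripts $\pm$ denote positive and negative parts of a number or a matrix. In Section~\ref{sec:proof}, the constants $C,c$ and those implied by $\lesssim$ and $\gtrsim$ depend only on the parameter $\kappa$ introduced below, unless stated otherwise.

Section~\ref{sec:main} states the results. Section~\ref{sec:proof} proves the recovery guarantees, and Section~\ref{sec:lower} proves the lower bounds.

\section{Main Results}\label{sec:main}

Throughout, $\{\va_k\}_{k=1}^m$ are independent copies of a random vector $\va\in\C^n$ with independent entries $a_i$. Fix $\kappa\in(0,1/2]$, let $\va'$ be an independent copy of $\va$, and put $G_i=\{|a_i|,|a_i'|\le1/\kappa\}$. We assume the nondegeneracy condition
\begin{equation}\label{eq:A1}
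\E\big[(|a_i|^2-|a_i'|^2)^2\one_{G_i}\big]\ge\kappa,\qquad
\E\big[\big(\Re(\bar u(a_i-a_i'))\big)^2\one_{G_i}\big]\ge\kappa
\end{equation}
for all $i$ and all $u\in\C$ with $|u|=1$, and the centering condition
\begin{equation}\label{eq:A2}
\PP\big(\Re\langle\va,x\rangle\ge0\big)\ge\kappa\qquad\text{for all }x\in\C^n.
\end{equation}
Neither condition requires any moment to be finite. Our first theorem treats nuclear norm minimization.

\begin{theorem}\label{thm:nuclear}
Let $0<p\le2$, $q\ge1$ and $1\le r\le n$. Assume~\eqref{eq:A1}, \eqref{eq:A2} and $\max_i\E|a_i|^p\le\alpha_p$, and suppose that
\[
m\ge C_1\min\{rn^{4/p-1},\,n^2\}.
\]
Then, with probability at least $1-e^{-c_1m}$, for all $\M_0\in\mH_n$ and all $\|\pmb\omega\|_{\ell_q}\le\eta$, every solution $\M^\sharp$ of~\eqref{nuclear} satisfies
\[
\|\M_0-\M^\sharp\|_F\le\frac{9}{\sqrt r}\|\M_0^{r,c}\|_*+C_2\frac{\eta}{m^{1/q}}.
\]
Here $C_1$ depends only on $\kappa,p,\alpha_p$, while $c_1,C_2>0$ depend only on $\kappa$.
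\end{theorem}

The second theorem is our principal result. It has no moment hypothesis.

\begin{theorem}\label{thm:psd}
Let $q\ge1$ and $1\le r\le n$. Assume~\eqref{eq:A1} and~\eqref{eq:A2}, and suppose that
\[
m\ge C_3\min\{rn\log(2r),\,n^2\}.
\]
Then, with probability at least $1-e^{-c_2m/r}$, for all $\M_0\succeq0$ and all $\pmb\omega$, every solution $\M^\sharp$ of~\eqref{PSD} satisfies
\[
\|\M_0^r-\M^\sharp\|_F\le C_4\,r^{(1/q-1/2)_+}\,\frac{\|\pmb\omega+\mA(\M_0^{r,c})\|_{\ell_q}}{m^{1/q}}.
\]
Here $C_3,C_4,c_2>0$ depend only on $\kappa$.
\end{theorem}

Neither sample size can be reduced by more than a constant factor.

\begin{theorem}\label{thm:lower}
There is an absolute constant $\kappa>0$ such that the following statements hold for all $1\le r\le n$ and $m\ge1$.
\begin{itemize}
\item[(a)] Let $0<p\le2$. There are $c(p)>0$ and a vector $\va$ with independent symmetric entries, satisfying~\eqref{eq:A1}, \eqref{eq:A2} and $\max_i\E|a_i|^p\le4$, with the following property. If $m\le c(p)\min\{rn^{4/p-1},n^2\}$, then for a fixed $\M_0\neq0$ of rank at most $r$, with probability at least $0.9$, every solution of~\eqref{nuclear} with $\pmb\omega=0$ and $\eta=0$ has $\|\M_0-\M^\sharp\|_F\ge\frac12\|\M_0\|_F$.
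\item[(b)] There is a single symmetric law on $\C$ such that i.i.d.\ entries with this law satisfy~\eqref{eq:A1} and~\eqref{eq:A2} and have the following property. If $m\le c\min\{rn\log(2r),n^2\}$, where $c>0$ is absolute, then with probability at least $0.9$ two distinct positive semidefinite matrices, one of rank at most $r$, have the same image under $\mA$.
\end{itemize}
\end{theorem}

\begin{remark}[Symmetric Laws]
Let the entries be i.i.d.\ with a symmetric law. Then~\eqref{eq:A2} holds with $\kappa=1/2$. By monotone convergence, \eqref{eq:A1} holds for some $\kappa$ unless the law is carried by a line through the origin or by a circle centered at the origin. In those two cases some rank-one matrices cannot be distinguished by any number of samples~\cite[Remark~2]{HL}. So for every symmetric law that makes phase retrieval possible at all, the PhaseLift program~\eqref{PSD} solves it uniformly and robustly from $\mathcal{O}(n)$ samples.
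\end{remark}

\begin{remark}[Comparison with~\cite{HL}]
The hypotheses of~\cite{HL} are mean zero, variance one, bounded $(4+\delta)$-th moments, $\E|a_i|^4\ge\beta>1$ and $|\E a_i^2|\le\gamma<1$. They imply ours. Without the indicators, the expectations in~\eqref{eq:A1} are at least $2(\beta-1)$ and $1-\gamma$, and H\"older's inequality controls the truncation. For~\eqref{eq:A2}, the centered variable $X=\Re\langle\va,x\rangle$ satisfies $\PP(X\ge0)\ge(\E X^2)^2/(4\E X^4)$, which is bounded below uniformly in $x\ne0$. Hence the endpoint $p=2$ of Theorem~\ref{thm:nuclear} contains~\cite[Theorem~1]{HL}, apart from the explicit form of the constants. By Theorem~\ref{thm:lower}(a), the rate $rn$ is lost for every $p<2$, and for $p\le4/3$ program~\eqref{nuclear} can need order $n^2$ samples in rank one. The entries in that example are not identically distributed, and their laws depend on $n$.
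\end{remark}

\begin{remark}[The Error Bound in Theorem~\ref{thm:psd}]
If $\M_0$ has rank at most $r$ and $q\ge2$, the error is at most $C_4\|\pmb\omega\|_{\ell_q}/m^{1/q}$, as in~\cite[Theorem~2]{HL}. The failure probability is exponentially small, whereas there it is polynomially small. Under its stronger hypotheses, that theorem has no logarithm and has the approximation term $\|\M_0^{r,c}\|_*/\sqrt r$. No decoder can keep either feature in our setting, by Theorem~\ref{thm:lower}(b) and Remark~\ref{rem:tail}. We do not claim that the factor $r^{1/q-1/2}$ for $q<2$, or the dependence on $\kappa$, is optimal.
\end{remark}

\section{Proof of Main Results}\label{sec:proof}

\subsection{Preliminaries}

We identify $\C^n$ with $\R^{2n}=E_1\oplus\dots\oplus E_n$, where $E_i$ is the plane of the $i$-th complex coordinate, and write $x_i$ for the component of $x$ in $E_i$. The components of $\va$ and $\va'$ are denoted by $\xi_i$ and $\xi_i'$. We set $d_i=\xi_i-\xi_i'$ and $K=1/\kappa$.

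For a real symmetric matrix $S$, we write $S(x,y)=x^\top Sy$ and $S(x)=S(x,x)$, and $S_i$ is its diagonal block on $E_i$. The \emph{real form} of $\M\in\mH_n$ is the matrix $Q$ with $Q(x,y)=\Re(x^*\M y)$. It has the eigenvalues of $\M$, each repeated twice, and $Q_i=\M_{ii}I_2$.

We use three standard facts.

\begin{fact}[{Rank null space property~\cite[Theorem~3.1]{KKRT}}]\label{fact:NSP}
Suppose that $\|\M^r\|_F\le\frac1{2\sqrt r}\|\M^{r,c}\|_*+\tau\|\mA(\M)\|_{\ell_q}$ for all $\M\in\mH_n$. If $\|\pmb\omega\|_{\ell_q}\le\eta$, every solution of~\eqref{nuclear} satisfies $\|\M_0-\M^\sharp\|_F\le\frac9{\sqrt r}\|\M_0^{r,c}\|_*+14\tau\eta$.
\end{fact}

\begin{fact}[Sign patterns and the VC inequality~\cite{Warren,PR,Vershynin}]\label{fact:VC}
Any $N$ polynomials of bounded degree in $D$ real variables have at most $(C(1+N/D))^D$ sign patterns. Consequently, a family of sets defined by boundedly many inequalities, each polynomial of bounded degree in $D$ parameters, has VC dimension $\mathcal{O}(D)$. If $m\ge CD/\delta^2$, then with probability at least $1-e^{-c\delta^2m}$ the empirical measure $\PP_m$ of $m$ i.i.d.\ points differs from their law by at most $\delta$ on every set of the family.
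\end{fact}

\begin{fact}[{Bonami and Paley--Zygmund inequalities~\cite[Chapter~9]{OD}}]\label{fact:Bonami}
A polynomial $F$ of degree at most two in independent uniform signs satisfies $\E F^4\le81(\E F^2)^2$, and hence $\PP(F^2\ge\frac12\E F^2)\ge1/324$.
\end{fact}

\subsection{Quadratic Form}

Let $Q$ be the real form of $\M$, and let $\sigma\in\{\pm1\}^n$ be uniform and independent of $\va,\va'$. The vector $\va^\sigma=\frac12(\va+\va')+\frac12\sum_i\sigma_id_i$ has $i$-th component $\xi_i$ or $\xi_i'$, so it has the law of $\va$. Define
\[
F(\sigma)=Q(\va^\sigma),\qquad\Delta_i=Q(\xi_i)-Q(\xi_i'),\qquad
\chi_i=\PP_\sigma\Big(\Delta_i\,Q\Big(d_i,\sum_{j\ne i}(\va^\sigma)_j\Big)\ge0\Big).
\]

\begin{lemma}\label{lm:influence}
We have $\E[\chi_i\mid\xi_i,\xi_i']\ge\kappa$ and
\[
12\,\E_\sigma F^2\ge\sum_{i<j}Q(d_i,d_j)^2+\sum_i\Delta_i^2\chi_i.
\]
\end{lemma}

\begin{proof}
Given $\xi_i,\xi_i'$, the expression in the definition of $\chi_i$ is a linear functional of the other components, so~\eqref{eq:A2} gives the first claim.

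The coefficient of $\sigma_i\sigma_j$ in $F$ is $Q(d_i,d_j)/2$. Thus the first sum is at most $4\E_\sigma F^2$. Next,
\[
F|_{\sigma_i=1}-F|_{\sigma_i=-1}=\Delta_i+2Q\Big(d_i,\sum_{j\ne i}(\va^\sigma)_j\Big)
\]
has mean square at least $\Delta_i^2\chi_i$ over $\sigma$. Since $F$ has degree at most two, Parseval's identity shows that these mean squares sum to at most $8\E_\sigma F^2$.
\end{proof}

\begin{lemma}\label{lm:smallball}
There is $c_0=c_0(\kappa)\in(0,1)$ such that $\PP(|\va^*\M\va|\ge c_0\|\M\|_F)\ge c_0$ for all $\M\in\mH_n$. Moreover, if $m\ge Cn^2$, then with probability at least $1-e^{-cm}$ we have $\|\mA(\M)\|_{\ell_q}\gtrsim m^{1/q}\|\M\|_F$ for all $\M\in\mH_n$.
\end{lemma}

\begin{proof}
Let $\|\M\|_F=1$ and $Z=\sum_{i<j}Q(d_i,d_j)^2\one_{G_i\cap G_j}+\sum_i\Delta_i^2\chi_i\one_{G_i}$. Then $Z\lesssim1$ pointwise, while~\eqref{eq:A1} and Lemma~\ref{lm:influence} give $\E Z\ge\kappa^2$. Hence $\PP(Z\ge\kappa^2/2)\gtrsim1$. As $12\E_\sigma F^2\ge Z$, Fact~\ref{fact:Bonami} proves the first claim. The second follows from Fact~\ref{fact:VC}, applied to the sets $\{x:|x^*\M x|\ge c_0\}$ with $D=n^2$ and $\delta=c_0/2$.
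\end{proof}

\subsection{Proof of Theorem~\ref{thm:nuclear}}

If $\|\M^r\|_F>\frac1{2\sqrt r}\|\M^{r,c}\|_*$, then $\|\M\|_*\le3\sqrt r\|\M\|_F$. By Fact~\ref{fact:NSP}, it suffices to show that $\|\mA(\M)\|_{\ell_q}\gtrsim m^{1/q}$ for all $\M$ with $\|\M\|_F=1$ and $\|\M\|_*\le3\sqrt r$. Lemma~\ref{lm:smallball} does this when $m\ge Cn^2$, so assume $m\ge C_1rn^{4/p-1}$. Let $Q$ be the real form of such an $\M$, and put $S=Q_++Q_-$. Then $\Tr S\le6\sqrt r$.

\textbf{Step 1. The typical size of $S$.} The $d_i$ are independent and symmetric. Jensen's inequality over their signs gives
\[
\E\,S(\va-\va')^{p/2}\le\E\Big(\sum_iS(d_i)\Big)^{p/2}\le4\alpha_p\sum_i(\Tr S_i)^{p/2}\le4\alpha_pn^{1-p/2}(6\sqrt r)^{p/2}.
\]
Take $s=C(\kappa,p,\alpha_p)\,n^{2/p-1}\sqrt r\ge1$. By Markov's inequality and Fubini's theorem, there is a point $\mu$ with $\PP(S(\va-\mu)>s)\le c_0/2$. Lemma~\ref{lm:smallball} then gives
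\begin{equation}\label{eq:typical}
\PP\big(|Q(\va)|\ge c_0,\ S(\va-\mu)\le s\big)\ge c_0/2.
\end{equation}

\textbf{Step 2. Rank reduction.} Write $Q(x)=Q(x-\mu)+h(x)$ with $h$ affine. Put $\theta=c_0/(16s)$ and $N=\lceil32/(c_0\theta^2)\rceil$. Let $\widehat Q_\pm$ be the average of $N$ independent matrices $gg^\top$ with $g\sim\mathcal N(0,Q_\pm)$, and set
\[
\Gamma=\big\{x:\ (\widehat Q_++\widehat Q_-)(x-\mu)\le2s,\ \ |(\widehat Q_+-\widehat Q_-)(x-\mu)+h(x)|\ge c_0/2\big\}.
\]
Fix $x$. By Chebyshev's inequality, with probability at least $1-c_0/8$ both numbers $\widehat Q_\pm(x-\mu)$ are within a factor $1\pm\theta$ of $Q_\pm(x-\mu)$. In that case, the two conditions in~\eqref{eq:typical} imply $x\in\Gamma$, and $x\in\Gamma$ implies $|Q(x)|\ge c_0/4$.

\textbf{Step 3. Averaging.} All possible sets $\Gamma$ belong to one family as in Fact~\ref{fact:VC}, with $\mathcal{O}(nN)=\mathcal{O}(rn^{4/p-1})$ parameters. So with probability at least $1-e^{-cm}$, all of them satisfy $\PP_m(\Gamma)\ge\PP(\va\in\Gamma)-c_0/8$. On this event, for every $\M$ as above, we average over $\widehat Q_\pm$ and obtain
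\[
\PP_m(|Q|\ge c_0/4)\ge c_0/2-3c_0/8=c_0/8.
\]
Therefore $\|\mA(\M)\|_{\ell_q}\gtrsim m^{1/q}$. \qed

\subsection{Scaling}\label{subsec:scaling}

In Sections~\ref{subsec:scaling}--\ref{subsec:uniform} we assume that $\va$ is bounded. No constant will depend on the bound, and we remove the assumption in Section~\ref{subsec:proof2}. The second part of~\eqref{eq:A1} implies, for unit vectors $u\in E_i$,
\begin{equation}\label{eq:nondeg}
\E\big[\langle u,\xi_i\rangle^2\one_{|\xi_i|\le K}\big]\ge\kappa/4,\qquad
\PP\big(\langle u,\xi_i\rangle\ne0,\ |\xi_i|\le K\big)\ge\kappa^3/4.
\end{equation}
Put $\eps=\kappa^3/32$. For a real symmetric $S\succeq0$, let $s_i=S(\xi_i)$ and $s_i'=S(\xi_i')$, and define
\[
\pi_i=(1+s_i)(1+s_i'),\quad\Pi=\prod_i\pi_i,\quad
\Psi(S)=\sum_i\E\frac{s_i}{1+s_i},\quad\Sigma(S)=\sum_i\E\frac{d_id_i^\top}{\pi_i}.
\]
The block diagonal matrix $\Sigma=\Sigma(S)$ is our substitute for the covariance.

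Suppose that $\Psi(S)=\eps$. If $b$ is the largest eigenvalue of $S_i$, then~\eqref{eq:nondeg} gives $\eps\ge(b\kappa/4)/(1+bK^2)$, so $bK^2\le1$. Thus $s_i\le1$ when $|\xi_i|\le K$, and $\pi_i\le4$ on $G_i$. Together with~\eqref{eq:A1} and independence, we get
\begin{equation}\label{eq:basic}
\Sigma\succeq\frac\kappa4I,\qquad\E\,\Pi^{-1}\ge1-2\eps.
\end{equation}
Since $\PP(|\xi_i'|\le K)\ge\kappa^3/4$, we also have, for $\phi\ge0$ and $l\in\{1,2\}$,
\begin{equation}\label{eq:compare}
\E\frac{\phi(\xi_i)}{(1+s_i)^l}\lesssim\E\frac{\phi(\xi_i)\one_{|\xi_i'|\le K}}{\pi_i^l}.
\end{equation}

Call $(Q,S)$ \emph{admissible} if $Q$ is the real form of a Hermitian matrix, $-S\preceq Q\preceq S$, and $\Psi(S)=\eps$. Such a pair satisfies $Q(x,y)^2\le S(x)S(y)$. We set
\[
\wQ=\Sigma^{1/2}Q\Sigma^{1/2},\qquad\mathcal E(Q,S)=\|\wQ\|_F^2+(\Tr\wQ)_+^2.
\]

\begin{proposition}\label{prop:scaling}
Let $\M\in\mH_n$ be nonzero with at most $r$ negative eigenvalues. There are $\lambda>0$ and an admissible pair $(Q,S)$, with $Q$ the real form of $\lambda\M$, such that
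\[
\mathcal E(Q,S)\gtrsim\max\{1/r,\ \lambda^2\|\M\|_F^2\}.
\]
\end{proposition}

\begin{proof}
Let $Q_0$ be the real form of $\M$, and let $S_0\succeq0$ have trace one. The function $t\mapsto\Psi(tS_0)$ increases strictly from $0$, and its limit exceeds $\eps$ by~\eqref{eq:nondeg}. Hence exactly one multiple $S$ of $S_0$ has $\Psi(S)=\eps$, and it depends continuously on $S_0$. With $\Sigma=\Sigma(S)$, send $S_0$ to the multiple of
\[
\Sigma^{-1/2}\,\big|\Sigma^{1/2}Q_0\Sigma^{1/2}\big|\,\Sigma^{-1/2}
\]
that has trace one. This is a continuous self-map of a compact convex set, so Brouwer's theorem gives a fixed point. There we have $\Sigma^{1/2}S\Sigma^{1/2}=|\wQ|$ with $Q=\lambda Q_0$ for some $\lambda>0$. In particular, $(Q,S)$ is admissible and $\|\wQ\|_*=\Tr(\Sigma S)$.

By~\eqref{eq:compare}, the inequality $s_i\le2S(d_i)+2s_i'$, and~\eqref{eq:basic},
\[
\E\frac{s_i}{1+s_i}\lesssim\E\frac{S(d_i)}{\pi_i}+K^2\Tr S_i\lesssim\Tr(\Sigma_iS_i).
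\]
Summing over $i$ gives $\|\wQ\|_*\gtrsim1$. By Sylvester's law of inertia, $\wQ$ has at most $2r$ negative eigenvalues, so $\|\wQ\|_*\le\Tr\wQ+2\sqrt{2r}\|\wQ\|_F$. Hence $\mathcal E(Q,S)\gtrsim1/r$. Finally, $\|\wQ\|_F\gtrsim\lambda\|\M\|_F$ by~\eqref{eq:basic}.
\end{proof}

We next split the components of a vector into small and large ones. It is important that only $e^{\mathcal{O}(n)}$ different splittings are used as $S$ varies.

A \emph{profile} is a vector $\nu$ of $n$ positive integers with sum at most $3n$. There are at most $8^n$ profiles. For a profile $\nu$, the set
\[
\mathcal K_i=\{y\in E_i:\ \PP(|\langle y,\xi_i\rangle|>1)\le\eps\nu_i/n\}
\]
contains a neighborhood of $0$. It is compact by Fatou's lemma, \eqref{eq:nondeg} and $3\eps<\kappa^3/4$. Fix $y_{i1},y_{i2}\in\mathcal K_i$ maximizing $|\det(y_{i1},y_{i2})|$, and let $b_{i1},b_{i2}$ be the dual basis of $E_i$. Define
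\begin{gather*}
B_i=\{z\in E_i:|\langle y_{i1},z\rangle|,|\langle y_{i2},z\rangle|\le1\},\qquad I(x)=\{i:x_i\notin B_i\},\\
\mu=\sum_i\E[\xi_i\one_{\xi_i\in B_i}],\qquad u(x)=\sum_{i\notin I(x)}x_i-\mu,\qquad
H=n\,\E[u(\va)u(\va)^\top]+\sum_{i,l}b_{il}b_{il}^\top.
\end{gather*}
These objects depend only on $\nu$ and the law of $\va$.

To each $S$ with $\Psi(S)=\eps$ we assign $\nu_i=\lfloor n\PP(s_i>1)/\eps\rfloor+1$. This is a profile because $\sum_i\PP(s_i>1)\le2\eps$. With this profile, put
\[
\rho(x)=|I(x)|+S(u(x))+H^{-1}(u(x)).
\]

\begin{lemma}\label{lm:profile}
We have $\Tr(HS)\le17n$. The conditional expectation of $\rho(\va)$ given at most two components of $\va$ is always at most $170$.
\end{lemma}

\begin{proof}
Write $S_i=v_1v_1^\top+v_2v_2^\top$. Both $v_1$ and $v_2$ lie in $\mathcal K_i$. By Cramer's rule and maximality, their coordinates in the basis $y_{i1},y_{i2}$ have modulus at most one. Hence $S\le8$ on $B_i$. The components of $u(\va)$ are independent and centered, so
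\[
\E S(u(\va))\le\sum_i\E[s_i\one_{s_i\le8}]\le9\eps.
\]
As $b_{il}\in B_i$, we get $\Tr(HS)\le9\eps n+16n\le17n$.

By construction, $\E|I(\va)|\le6\eps$ and $\E H^{-1}(u(\va))\le2$. The $i$-th component of $u(x)$ always lies in $2B_i$, where $S\le32$ and $H^{-1}\le8$. Therefore the conditional expectation is at most $(2+6\eps)+160+(9\eps+2)\le170$.
\end{proof}

\subsection{Relative Anticoncentration}

Let $L=10^6/\kappa$. For an admissible pair, define
\[
w(x)=1+\sum_iS(x_i)+\sum_{i<j}S(x_i)S(x_j),\qquad
f(x)=\min\Big\{1,\frac{|Q(x)|}{\sqrt{w(x)}}\Big\}\,\one_{\rho(x)\le L}.
\]

\begin{proposition}\label{prop:population}
Every admissible pair satisfies $\E f(\va)^2\gtrsim\mathcal E(Q,S)$.
\end{proposition}

\begin{proof}
Put $Y_i=Q(d_i)/\pi_i$ and
\[
V=\sum_{i\ne j}\E\frac{Q(d_i,d_j)^2}{\pi_i\pi_j}+\sum_i\E Y_i^2.
\]
The first sum is the squared Frobenius norm of the off-diagonal blocks of $\wQ$. Since $Q_i$ is a multiple of the identity, $\|\wQ_i\|_F\le|\Tr\wQ_i|=|\E Y_i|$. Thus $\|\wQ\|_F^2\le V$. Also $\tau:=\Tr\wQ=\sum_i\E Y_i\le4\eps$. We show that $\E f(\va)^2$ dominates both $V$ and $\tau_+^2$.

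\textbf{Step 1. Random signs.} Let $\mathcal G=\{\E_\sigma\rho(\va^\sigma)\le L/648\}$. On $\mathcal G$ we have $\PP_\sigma(\rho(\va^\sigma)>L)\le1/648$. Moreover, $w(\va^\sigma)\le\Pi$ for every $\sigma$. Fact~\ref{fact:Bonami} therefore gives
\[
\E f(\va)^2\gtrsim\E\big[\one_{\mathcal G}\min\{1,\E_\sigma F^2/\Pi\}\big].
\]
Let $Z=\sum_{i<j}Q(d_i,d_j)^2+\sum_i\Delta_i^2\chi_i/\pi_i$. By Lemma~\ref{lm:influence}, $Z\le12\E_\sigma F^2$. The bounds $Q(d_i,d_j)^2\le4(\pi_i-1)(\pi_j-1)$ and $|\Delta_i|\le\pi_i-1$ give $Z\le4\Pi$. Consequently
\begin{equation}\label{eq:ZPi}
\E f(\va)^2\gtrsim\E[\one_{\mathcal G}Z/\Pi].
\end{equation}

\textbf{Step 2. The bound by $V$.} Condition on one or two of the pairs $(\xi_i,\xi_i')$. By Lemma~\ref{lm:profile} and Markov's inequality, $\mathcal G^c$ has conditional probability at most $\kappa/4$. The product of the remaining $\pi_l^{-1}$ has mean at least $1-2\eps$. For $\alpha,\beta,\gamma\in[0,1]$ we have $\alpha\beta\gamma\ge\alpha-(1-\beta)-(1-\gamma)$. Hence
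\[
\E\Big[\chi_i\one_{\mathcal G}\prod_{l\ne i}\pi_l^{-1}\,\Big|\,\xi_i,\xi_i'\Big]\ge\frac\kappa2,\qquad
\E\Big[\one_{\mathcal G}\prod_{l\ne i,j}\pi_l^{-1}\,\Big|\,\xi_i,\xi_i',\xi_j,\xi_j'\Big]\ge\frac12.
\]
Inserting these into~\eqref{eq:ZPi} yields
\[
\E f(\va)^2\gtrsim\sum_{i\ne j}\E\frac{Q(d_i,d_j)^2}{\pi_i\pi_j}+\sum_i\E\frac{\Delta_i^2}{\pi_i^2}.
\]
The number $D_i=\E[(|\xi_i|^2-|\xi_i'|^2)^2/\pi_i^2]$ is at least $\kappa/16$ by~\eqref{eq:A1}. By~\eqref{eq:compare},
\[
\E\frac{|d_i|^4}{\pi_i^2}\le16\,\E\frac{|\xi_i|^4}{(1+s_i)^2}\lesssim D_i+K^4\lesssim D_i.
\]
As $Q_i$ is a multiple of the identity, this says that $\E Y_i^2\lesssim\E[\Delta_i^2/\pi_i^2]$. Thus $\E f(\va)^2\gtrsim V$.

\textbf{Step 3. The trace.} By Step 2, we may assume that $\tau>0$ and $\tau^2\ge256V/\kappa$. The event $\mathcal B=\{\Pi\le2\}$ has probability at least $1-4\eps$ by~\eqref{eq:basic}. Write
\[
Q(\va-\va')-\tau=\sum_i(Y_i-\E Y_i)+\sum_iY_i(\pi_i-1)+\sum_{i\ne j}Q(d_i,d_j).
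\]
The first term has second moment at most $V$. On $\mathcal B$ we have $\sum_i(\pi_i-1)\le1$, so the square of the second term is at most $\sum_iY_i^2$. Exchanging $\xi_i$ and $\xi_i'$ changes the sign of $d_i$ and preserves $\Pi$, so the third term satisfies
\[
\E\Big[\one_{\mathcal B}\Big(\sum_{i\ne j}Q(d_i,d_j)\Big)^2\Big]\le4\sum_{i\ne j}\E\frac{Q(d_i,d_j)^2}{\Pi}\le4V.
\]
Therefore $\E[\one_{\mathcal B}(Q(\va-\va')-\tau)^2]\le16V$, and $\PP(\mathcal B,\ Q(\va-\va')<\tau/2)\le\kappa/4$.

Condition~\eqref{eq:A2}, applied given $\va'$, shows that $\PP(Q(\va,\va')\ge0)\ge\kappa$. So, with probability at least $\kappa-\kappa/4-4\eps-340/L\ge\kappa/2$, the event $\mathcal B$ holds, both $\rho(\va)$ and $\rho(\va')$ are at most $L$, and
\[
Q(\va)+Q(\va')=Q(\va-\va')+2Q(\va,\va')\ge\tau/2.
\]
In that case $w(\va),w(\va')\le2$, and so $\max\{f(\va),f(\va')\}\ge\tau/6$. Hence $\E f(\va)^2\gtrsim\tau^2$.
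\end{proof}

\subsection{Uniform Empirical Estimate}\label{subsec:uniform}

\begin{proposition}\label{prop:uniform}
Let $m\ge2n$ and $t>0$. With probability at least $1-2e^{-t}$, every admissible pair satisfies
\[
m\,\E f(\va)^2\lesssim\sum_{k=1}^m\min\{1,Q(\va_k)^2\}+n\log(m/n)+t.
\]
\end{proposition}

The proof uses a deterministic approximation lemma.

\begin{lemma}\label{lm:logdet}
Let $v_1,\dots,v_N\in\R^D$ and $X\succeq X_0\succ0$. There are $z_1,z_2,\ldots\in\mathbb Z^N$ with $\sum_j4^{-j}\|z_j\|_{\ell_1}\le4\Tr(X_0^{-1}X)$ such that, for every $j\geq1$, the matrix
\[
\widehat X_j=\Big(X_0^{-1}+\sum_{i\le j}2^{-i-1}\sum_{l=1}^Nz_i(l)\,v_lv_l^\top\Big)^{-1}
\]
is positive definite and $|\min\{\widehat X_j(v_l),1\}-\min\{X(v_l),1\}|\le2^{-j}$ for all $l$.
\end{lemma}

\begin{proof}
For $Y\succ0$, let $\Phi(Y)=\Tr(YX)-\log\det(YX)-D\ge0$. Start from $Y=X_0^{-1}$, where $\Phi\le\Tr(X_0^{-1}X)$. At stage $j$ put $\delta=2^{-j}$, and repeat the following update as long as the required inequality, with $Y^{-1}$ in place of $\widehat X_j$, fails at some $v=v_l$.

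Let $\alpha=X(v)$ and $\beta=Y^{-1}(v)$. Either $\alpha+\delta<\min\{\beta,1\}$, and we set $\lambda=\delta/2$, or $\beta+\delta<\min\{\alpha,1\}$, and we set $\lambda=-\delta/2$. Replace $Y$ by $Y+\lambda vv^\top$. This matrix is positive definite because $1+\lambda\beta>0$. The potential changes by $\lambda\alpha-\log(1+\lambda\beta)$. In the first case we bound $\beta$ below by $\alpha+\delta$. In both cases, the inequality $\log(1+x)\ge x-x^2$ for $|x|\le1/2$ shows that the change is at most $-\delta^2/4$.

Hence every stage ends, and the numbers $N_j$ of updates satisfy $\sum_j4^{-j}N_j\le4\Tr(X_0^{-1}X)$. Let $z_j(l)$ be the signed number of updates with $v_l$ at stage $j$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:uniform}]
In Steps 1--3 we fix points $x^1,\dots,x^{2m}\in\R^{2n}$ and approximate the level sets of $f$ on them by sets with short descriptions. Step 4 is a union bound over these descriptions.

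\textbf{Step 1. Approximation.} Let $(Q,S)$ be admissible with profile $\nu$. Let $R=\bigoplus_iS_i^{1/2}$, with pseudoinverse $R^\dagger$. On $\R^{2n}\oplus\R^{2n}$ define
\[
J(x,x')=x+R^\dagger x',\qquad X_0=H^{-1}\oplus I,\qquad X^\pm=X_0+J^\top(S\pm Q)J.
\]
Then $X^\pm\succeq X_0$. Since $\Tr(R^\dagger SR^\dagger)\le2n$, Lemma~\ref{lm:profile} gives $\Tr(X_0^{-1}X^\pm)\le42n$.

For each $k$ with $|I(x^k)|\le L$, let $\mathcal V_k$ consist of $(u(x^k),0)$ and the vectors $(0,e)$, where $e$ is a standard basis vector of some $E_i$ with $i\in I(x^k)$. The \emph{test vectors} of $k$ are the sums $v+v'$ with $v,v'\in\mathcal V_k$, including $v=v'$. There are $N\lesssim m$ test vectors in all, and they depend on $(Q,S)$ only through $\nu$.

Apply Lemma~\ref{lm:logdet} to $X^+$ and to $X^-$, with the test vectors divided by $\sqrt{32L}$. We obtain $z_j^\pm$ and $\widehat X_j^\pm$ such that, for all test vectors $v$,
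\begin{equation}\label{eq:approx}
\big|\min\{\widehat X_j^\pm(v),32L\}-\min\{X^\pm(v),32L\}\big|\le32L\,2^{-j},\qquad\sum_j4^{-j}\|z_j^\pm\|_{\ell_1}\lesssim n.
\end{equation}

For $j\ge2$, call $k$ \emph{$j$-accepted} if $|I(x^k)|\le L$ and $\widehat X_j^\pm\le16L$ on all its test vectors. If $\rho(x^k)\le L$, then $X^\pm\le2L$ on $\mathcal V_k$, so $X^\pm\le8L$ on the test vectors of $k$. By~\eqref{eq:approx}, such a $k$ is $j$-accepted. Conversely, if $k$ is $j$-accepted, then~\eqref{eq:approx} forces $X^\pm\le24L$ on its test vectors, so neither truncation is active. Put $P_j=(\widehat X_j^+-\widehat X_j^-)/2$. By polarization, every $j$-accepted $k$ satisfies
\begin{equation}\label{eq:polar}
|P_j(v,v')-Q(Jv,Jv')|\lesssim2^{-j}\qquad(v,v'\in\mathcal V_k).
\end{equation}

\textbf{Step 2. Level sets.} Write $Q(x)=Q(x-\mu)+h(x)$ with $h$ affine, and recall that $x-\mu=u(x)+\sum_{i\in I(x)}x_i$. Put $\bar u=(u(x),0)$ and $\bar x_i=(0,Rx_i)$, and define
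\[
F_j(x)=h(x)+\sum_{i\in I(x)}Q(x_i)+P_j(\bar u)+2\sum_{i\in I(x)}P_j(\bar u,\bar x_i)+\sum_{\substack{i,l\in I(x)\\i\ne l}}P_j(\bar x_i,\bar x_l).
\]
The vector $x_i-J\bar x_i$ lies in $\ker S\subseteq\ker Q$. Hence replacing $P_j$ by $J^\top QJ$ in this formula gives exactly $Q(x)$. Since $|Rx_i|^2=S(x_i)$, inequality~\eqref{eq:polar} yields a constant $A=A(\kappa)\ge1$ such that
\[
|F_j(x^k)-Q(x^k)|\le A\,2^{-j}\sqrt{w(x^k)}
\]
for every $j$-accepted $k$. Let $T_j$ be the set of $j$-accepted $k$ with
\begin{equation}\label{eq:poly}
F_j(x^k)^2>4A^24^{-j}w(x^k).
\end{equation}
Then $\{k:f(x^k)>3A2^{-j}\}\subseteq T_j\subseteq\{k:|Q(x^k)|>2^{-j}\}$. As $f\le1$, it follows that
\begin{equation}\label{eq:sandwich}
f(x^k)^2\lesssim\sum_{j\ge2}4^{-j}\one_{k\in T_j}\lesssim\min\{1,Q(x^k)^2\}.
\end{equation}

\textbf{Step 3. Counting.} The data $(\nu,z_1^\pm,\dots,z_j^\pm)$ determine $P_j$ and the $j$-accepted indices. Given these data, \eqref{eq:poly} is a polynomial inequality of degree at most four in $6n+1$ real parameters, namely the entries of $R$, the scalars defining the blocks $Q_i$, and the coefficients of $h$. By Fact~\ref{fact:VC}, at most $(m/n)^{Cn}$ sets $T_j$ can arise from the same data.

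A \emph{record} consists of a level $j\ge2$, such data, and one of these sets. Give it the cost
\[
\Lambda=\Big(C'jn+\sum_{i\le j}\big(\|z_i^+\|_{\ell_1}+\|z_i^-\|_{\ell_1}\big)\Big)\log(m/n).
\]
There are at most $8^n$ profiles, and since $N\lesssim m$,
\[
\sum_{z\in\mathbb Z^N}(n/m)^{\|z\|_{\ell_1}}=\Big(\frac{1+n/m}{1-n/m}\Big)^N\le e^{Cn}.
\]
So if $C'=C'(\kappa)$ is large, the sum of $e^{-\Lambda}$ over all records is at most one. By~\eqref{eq:approx}, the records belonging to any one admissible pair have costs $\Lambda_j$ with
\begin{equation}\label{eq:cost}
\sum_{j\ge2}4^{-j}\Lambda_j\lesssim n\log(m/n).
\end{equation}

\textbf{Step 4. Symmetrization.} Now let $x^1,\dots,x^{2m}$ be independent copies of $\va$, and condition on them. Independent fair coins decide which of $x^k,x^{m+k}$ is called $\va_k$ and which is called $\va_k'$. For a fixed set $T$ of indices, let $N_T$ and $N_T'$ count its elements in the two samples. Since $(e^{1/2}+e^{-3/2})/2<1$, we have $\E e^{(N_T'-3N_T)/2}\le1$. Hence, with probability at least $1-e^{-t}$, the set $T$ of every record satisfies $N_T'\le3N_T+2(\Lambda+t)$. Summing over levels with weights $4^{-j}$, and using~\eqref{eq:sandwich} and~\eqref{eq:cost}, we get for all admissible pairs
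\begin{equation}\label{eq:ghost}
\sum_{k=1}^mf(\va_k')^2\lesssim\sum_{k=1}^m\min\{1,Q(\va_k)^2\}+n\log(m/n)+t.
\end{equation}

Suppose that the sample $\{\va_k\}$ violates the proposition, with a sufficiently large constant, for some pair. Then $m\E f(\va)^2\ge8$. The sample $\{\va_k'\}$ is independent of $\{\va_k\}$, so Chebyshev's inequality gives $\sum_kf(\va_k')^2\ge\frac m2\E f(\va)^2$ with conditional probability at least $1/2$. In that case~\eqref{eq:ghost} fails. A violation therefore has probability at most $2e^{-t}$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:psd}}\label{subsec:proof2}

We claim that, with probability at least $1-e^{-cm/r}$, every $\M\in\mH_n$ with at most $r$ negative eigenvalues satisfies
\begin{equation}\label{eq:inertia}
\|\M\|_F\lesssim r^{(1/q-1/2)_+}\,m^{-1/q}\,\|\mA(\M)\|_{\ell_q}.
\end{equation}
This implies the theorem. Indeed, $\M^\sharp-\M_0^r$ has at most $r$ negative eigenvalues, and since $\M_0^r$ is feasible for~\eqref{PSD},
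\[
\|\mA(\M^\sharp-\M_0^r)\|_{\ell_q}\le2\|\y-\mA(\M_0^r)\|_{\ell_q}=2\|\pmb\omega+\mA(\M_0^{r,c})\|_{\ell_q}.
\]

If $m\ge Cn^2$, the claim follows from Lemma~\ref{lm:smallball}. So let $m\ge C_3rn\log(2r)$. We may assume that $\va$ is bounded. Indeed, for large $b$ the entries $a_i\one_{|a_i|\le b}$ satisfy~\eqref{eq:A1} and~\eqref{eq:A2} with $\kappa/2$, and the probability that this truncation changes the sample tends to zero as $b\to\infty$.

Apply Proposition~\ref{prop:uniform} with $t=c'm/r$, where $c'=c'(\kappa)$ is small. If $C_3$ is large, then $n\log(m/n)\le c'm/r$ and $2e^{-t}\le e^{-t/2}$. Given $\M\ne0$ with at most $r$ negative eigenvalues, take $\lambda$ and $(Q,S)$ from Proposition~\ref{prop:scaling}. By Proposition~\ref{prop:population}, $\E f(\va)^2\gtrsim v:=\max\{1/r,\lambda^2\|\M\|_F^2\}$. The error terms in Proposition~\ref{prop:uniform} can thus be absorbed, which leaves
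\[
\frac1m\sum_{k=1}^m\min\{1,\lambda^2(\va_k^*\M\va_k)^2\}\gtrsim v.
\]
For $1\le q\le2$ we have $|x|^q\ge\min\{1,x^2\}$, and so
\[
\lambda\,m^{-1/q}\|\mA(\M)\|_{\ell_q}\gtrsim v^{1/2}\,v^{1/q-1/2}\ge\lambda\|\M\|_F\,r^{1/2-1/q}.
\]
This is~\eqref{eq:inertia}. The case $q>2$ follows from $q=2$ by H\"older's inequality. \qed

\section{Optimality of the Sample Complexity}\label{sec:lower}

\subsection{Proof of Theorem~\ref{thm:lower}(a)}

We may assume that $n$ is large, since otherwise no $m\ge1$ is allowed once $c(p)$ is small. Let $g_i$ be standard complex Gaussian and $U_i$ uniform on $[0,1]$, all independent. Put $a_i=g_i$ for $i\le n/2$, and for $i>n/2$ put
\[
a_i=\tau_ig_i,\qquad\tau_i=1+n^{1/p}(1+nU_i)^{-2/p}.
\]
The entries are symmetric, and $\E|a_i|^p\le4$. Since $1\le\tau_i\le2$ when $U_i\ge1/2$, condition~\eqref{eq:A1} holds with an absolute $\kappa$.

Choose $18$ disjoint groups of $N=\lfloor n/36\rfloor$ indices larger than $n/2$. Let $u_k$ and $v_k$ be the restrictions of $\va_k$ to the first nine and the last nine groups. We use the real inner product $\Re\Tr(A^*B)$ on matrices. Let $D_k$ be the squared distance from $u_kv_k^*$ to the real span of the other $u_lv_l^*$.

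\textbf{Step 1. A distance estimate.} We show that if $m\le N^2/4$, then
\begin{equation}\label{eq:dist}
\E D_k^{-1}\le C(p)\,n^{-4/p}.
\end{equation}
Condition on the other samples. The matrix $u_kv_k^*$ has nine independent $N\times N$ diagonal blocks, and $D_k$ is at least the corresponding squared distance in each block. Fix one block $uv^*$. Its squared distance is $D=\|P(uv^*)\|_F^2$, where $P$ is an orthogonal projection of real corank at most $m$.

Put $\gamma_{ij}=\frac12\big(\|P(e_ie_j^*)\|_F^2+\|P(\mathrm ie_ie_j^*)\|_F^2\big)\in[0,1]$. Then $\sum_{i,j}(1-\gamma_{ij})\le N^2/8$. So at least $N/2$ rows $i$ each contain at least $N/2$ entries $\gamma_{ij}\ge1/2$. Among these rows choose $i$ with the least $U_i$, and among these entries of row $i$ choose $j$ with the least $U_j$. For $0<t\le1$, each of $\tau_i,\tau_j$ is at most $tn^{1/p}$ with probability at most
\[
\exp\big(-(t^{-p/2}-1)N/(2n)\big)\le C(p)\,t.
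\]
Averaging over the Gaussian variables gives $\E_gD=\sum_{i',j'}\tau_{i'}^2\tau_{j'}^2\gamma_{i'j'}\ge\tau_i^2\tau_j^2/2$. The Carbery--Wright inequality~\cite{CW} states that a nonnegative polynomial of degree at most four in Gaussian variables falls below $t^4$ times its mean with probability at most $Ct$. Thus $\PP(D<t^8n^{4/p}/2)\le C(p)t$. By independence of the blocks, $\PP(D_k<t^8n^{4/p}/2)\le C(p)t^9$. Integrating this tail bound proves~\eqref{eq:dist}.

\textbf{Step 2. A feasible matrix of smaller norm.} Let $r'=\min\{r,\lfloor n/2\rfloor\}$, and let $\M_0=\operatorname{diag}(1,-1,1,\dots,0)$ have its first $r'$ diagonal entries alternating in sign and the others zero. Then $y_k=\va_k^*\M_0\va_k$ satisfies $\E y_k^2\le2r'$, and $\y$ is independent of all the $u_l,v_l$.

By~\eqref{eq:dist}, the matrices $u_kv_k^*$ are almost surely linearly independent. Let $W_k$ be the dual basis in their span, so that $\|W_k\|_F^2=1/D_k$, and put $W=\sum_ky_kW_k$. The Hermitian matrix with off-diagonal blocks $W/2$ and $W^*/2$ has measurements $\y$ and nuclear norm $\|W\|_*$. Changing the sign of $u_k$ changes the sign of $W_k$ alone, so the cross terms in $\E\|W\|_F^2$ vanish. Therefore
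\[
\E\|W\|_*^2\le n\,\E\|W\|_F^2\le C(p)\,mr'n^{1-4/p}\le r'^2/40
\]
when $c(p)$ is small. With probability at least $0.9$, every minimizer then has $\|\M^\sharp\|_*\le r'/2$. This gives $\langle\M_0-\M^\sharp,\M_0\rangle\ge r'/2$, and so $\|\M_0-\M^\sharp\|_F\ge\frac12\|\M_0\|_F$. \qed

\subsection{Proof of Theorem~\ref{thm:lower}(b)}

Let the entries have the law of $e^{\mathrm i\phi}\exp(\exp(U^{-14}))$, where $\phi$ and $U$ are independent and uniform on $[0,2\pi]$ and $[0,1]$. This law is symmetric and is carried by no line or circle, so~\eqref{eq:A1} and~\eqref{eq:A2} hold.

Let $c_*>0$ be a small absolute constant, and then let $r_0$ be a large one. If $r<r_0$ and $c$ is small, then $m<n$. Some $x\ne0$ is then orthogonal to all the $\va_k$, and $\mA(xx^*)=\mA(0)$. So assume $n\ge r\ge r_0$, and put
\[
d=c_*\min\{r\log r,n\},\qquad\lambda=d/(n-1).
\]
It suffices to treat $m\le nd/2$. Below, ``with high probability'' means with probability tending to one as $r_0\to\infty$.

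\textbf{Step 1. A random graph.} For each ordered pair $i\ne j$, independently place $\mathrm{Poisson}(\lambda)$ red arcs and $\mathrm{Poisson}(3\lambda)$ blue arcs from $i$ to $j$. The underlying simple graph $\Gamma$ has law $G(n,1-e^{-8\lambda})$. By the theorems of Bollob\'as and {\L}uczak~\cite{Bollobas,Luczak}, $G(n,\theta)$ has chromatic number at most $Cn\theta/\log(n\theta)$ with probability $1-o(1)$, whenever $C/n\le\theta\le1/2$. So with high probability $\Gamma$ has a proper coloring with at most $\min\{r,n-1\}$ colors.

Call an arc \emph{single} if no other arc joins its endpoints in either direction. Let $Z_{ij}$ be the number of red arcs from $i$ to $j$ minus the number of single arcs from $i$ to $j$, and let $Z_i=\sum_jZ_{ij}$. The terms of this sum are independent. We have $\PP(Z_{ij}=-1)=3\lambda e^{-8\lambda}$. The event $Z_{ij}\ge1$ requires two arcs, so $\E[2^{Z_{ij}}\one_{Z_{ij}\ge1}]\le C\lambda^2$. Hence $\E2^{Z_{ij}}\le1-\lambda$, and
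\[
\PP\big(\max_iZ_i\ge1\big)\le\sum_{i\ne j}\E[2^{Z_i}\one_{Z_{ij}\ge1}]\le Cn^2\lambda^2(1-\lambda)^{n-2}\le Cd^2e^{-d/2}.
\]
Thus, with high probability, each vertex is the tail of at least as many single arcs as red arcs.

\textbf{Step 2. Coupling with the sample.} For every red arc with tail $i$, create a sampling vector whose largest entry will be in position $i$, its \emph{center}. Put all arcs with tail $i$ in a stack, in uniformly random order. An edge of $\Gamma$ is \emph{private} to a vector if that vector, and no other, has drawn an arc on it. While some vector has no private edge, let the first such vector draw the next arc from the stack at its center. Stop if that stack is empty. Afterwards, extend the sequence of heads drawn by each vector with fresh independent positions, uniform among those different from its center.

Given the numbers of red and blue arcs at each tail, the heads in the stacks are independent and uniform. The choice of the next vector to draw depends only on earlier draws. So the vectors receive independent i.i.d.\ uniform sequences. Rank the noncentral positions of each vector by their first appearance in its sequence. Then fill in the center and these positions, in that order, with independently sampled order statistics $b_1>\dots>b_n$ of the modulus and with uniform phases. After a random relabeling, we obtain a $\mathrm{Poisson}(nd)$ number of independent copies of $\va$. With high probability this number lies in $[nd/2,n^2]$. It suffices to prove the claim for all these vectors, since the first $m$ of them form the required sample.

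A vector that has drawn a single arc never draws again. By Step 1, with high probability no vector finds its stack empty, so every vector ends with a private edge.

Moreover, with high probability no vector draws more than $\sqrt n$ times. If $d\le n^{1/4}$, this is because no stack is that long. If $d>n^{1/4}$, then with high probability all stacks have length at most $5d$ and all $Z_i\le-d$, since $\PP(Z_i>-d)\le(2/e)^d$. Given such arcs, each draw is single with conditional probability at least $1/5$, and a union bound over the vectors applies.

\textbf{Step 3. Separation of magnitudes.} A spacing of $n$ uniform points is less than $n^{-4}$ with probability at most $n^{-3}$. So with high probability, in every vector, the $\lfloor\sqrt n\rfloor+2$ smallest values of $U$ are at most $n^{-1/3}$ and at least $n^{-4}$ apart. The corresponding values of $U^{-14}$ then differ by at least $n$. Therefore
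\[
b_l\ge e^nb_{l+1}^2\qquad(1\le l\le\sqrt n+1).
\]

Let $\mathcal S_k\subseteq\Gamma$ be the set of edges drawn by $\va_k$. They join its center to the positions of ranks $2,\dots,s$, for some $s\le\sqrt n+1$. Put $\beta_k=b_1b_s$, using the order statistics of $\va_k$. For $i\ne j$ we obtain
\begin{equation}\label{eq:gap}
|a_{k,i}a_{k,j}|\ge\beta_k\ \text{ if }\{i,j\}\in\mathcal S_k,\qquad
|a_{k,i}a_{k,j}|\le\max\{b_1b_{s+1},b_2^2\}\le e^{-n}\beta_k\ \text{ otherwise}.
\end{equation}

\textbf{Step 4. A kernel element.} By~\eqref{eq:gap}, there is a Hermitian matrix $\pmb N_k$, supported on one private edge of $\va_k$ and with entries of modulus at most one, such that $\va_k^*\pmb N_k\va_k=\beta_k$. The matrix $(\va_k^*\pmb N_l\va_k/\beta_k)_{k,l}$ has unit diagonal, and its other entries have modulus at most $2e^{-n}$.

Let $\M_1=I-\sum_{\mathcal C}\one_{\mathcal C}\one_{\mathcal C}^\top$, where $\mathcal C$ runs over the color classes of $\Gamma$. This matrix vanishes on the diagonal and on the edges of $\Gamma$, so $|\va_k^*\M_1\va_k|\le n^2e^{-n}\beta_k$. By diagonal dominance, there are real numbers $|t_k|\le2n^2e^{-n}$ such that
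\[
\M=\M_1-\sum_kt_k\pmb N_k\quad\text{satisfies}\quad\va_k^*\M\va_k=0\ \text{ for all }k.
\]
The matrix $\M_1$ has eigenvalue $1$ with multiplicity at least $\max\{n-r,1\}$, and $\|\M-\M_1\|_F<1$. Hence $\M$ is nonzero and has at most $r$ negative eigenvalues. The matrices $\M_-$ and $\M_+$ are the required pair. \qed

\begin{remark}\label{rem:tail}
Take $d=c_*n$, and in Step 4 use $\M_1=e_ie_j^*+e_je_i^*$ for a non-edge $\{i,j\}$ of $\Gamma$. Then $\M_+$ and $\M_-$ have the same measurements and are exponentially close to two orthogonal rank-one projections. So for this law and $m\le cn^2$, no decoder has error $\mathcal{O}(\|\M_0^{r,c}\|_*)$ uniformly over $\M_0\succeq0$.
\end{remark}

\end{document}
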